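\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TM}{Teichm\"uller}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{Quantisation of $N$-extended super Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TM\ spaces of the supergroups $OSp(N|2)$ are quantised for every $N$, extending the known case $N=1$. The Hilbert space is the tensor product of the space of quantum shear coordinates with a $Spin(N)$ Chern--Simons state space in which each triangle carries a spinor. Flips are represented by a quantum dilogarithm with a matrix argument. We prove a pentagon identity for this function in representations of $U'_q(so_3)$ of arbitrary spin, with Faddeev's identity and the superpentagon as the cases of spin $0$ and $\frac12$. The flips then generate a projective unitary representation of the Ptolemy groupoid, which splits into sectors labelled by spin structures.
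\end{abstract}

\section{Introduction}

Quantum \TM\ theory \cite{CF,Kash} attaches to a punctured surface a unitary representation of its mapping class group. It links Liouville theory with Chern--Simons theory for a non-compact group and with three-dimensional gravity. The supersymmetric extensions of these subjects come in a series, in which $SL(2,\mathbb R)$ is replaced by $OSp(N|2)$, with even part $SL(2,\mathbb R)\times SO(N)$.

The first member of the series is well developed. Coordinates were found in \cite{BB,PZ}, and Aghaei, Pawelkiewicz and Teschner \cite{APT} quantised them and represented the changes of triangulation by unitary operators. Their flip was later derived from a Heisenberg double \cite{AP} and applied to spin three-manifolds \cite{APY}. For recent work on the related $N=1$ supergravity see \cite{Eb}. For $N=2$ there are classical coordinates \cite{IPZ}. We know of no published quantisation by triangulations for any $N\ge2$.

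The new difficulty is the compact group $SO(N)$. The odd coordinates become vectors, coupled to a flat connection which has to be quantised along with them. We will treat both at once, by placing a marked point in every triangle and using the Reshetikhin--Turaev theory of
\[
\C=Spin(N)_k\boxtimes Spin(N)_1 .
\]
The second factor supplies the fermionic signs. For $N=1$ only this factor, the Ising category, is present.

\begin{theorem}\label{main}
Let $N\ge2$, let $k\ge3$ be an integer and put $b^2=1/(k+N-2)$; or let $N=1$ and $0<b<1$. Let $\Sigma$ be an oriented surface of genus $g$ with $n\geq1$ punctures, $2g-2+n>0$. Label each puncture by a real number and a simple object of $\C$. To each ideal triangulation $\tau$ there is associated a Hilbert space $\mathcal H_\tau\simeq L^2(\mathbb R^{3g-3+n})\ot\V_\tau$ with $\dim\V_\tau<\infty$, and to each flip the unitary operator \eqref{flip}, with the following properties.
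\begin{enumerate}
\item[(i)] The flips implement the deformation \eqref{qflip} of the $OSp(N|2)$ coordinate change \eqref{cflip}.
\item[(ii)] They generate a projective unitary representation of the Ptolemy groupoid, and hence of the pure mapping class group.
\item[(iii)] They preserve an orthogonal decomposition of $\mathcal H_\tau$ labelled by the spin structures of $\Sigma$. The stabiliser of a spin structure acts on its summand, and every spin structure occurs for suitable labels.
\end{enumerate}
\end{theorem}

Quantisation is meant here as in \cite{APT}: the coordinates become operators, and unitary maps implement deformations of the classical coordinate changes. For $N=1$ we recover the flip and the transformation formulae of that paper.

The analytic core is the operator pentagon identity of Theorem \ref{pent}. Its closest relative is the formal pentagon for skein dilogarithms, conjectured in \cite{HSZ} and proved in \cite{Hu,Nak}; see also \cite{SS}. Our function is a non-compact counterpart of the rank two skein dilogarithm. The formal identity does not give an identity of unitary operators, and we do not use it. We borrow three further ideas. The operator $\omega$ on two spinors and its relation to $U'_q(so_n)$ are due to Wenzl \cite{We1,We2}; see also \cite{MS}. We derive the version needed here, including its unitarity properties, from the ribbon data. Trinomial exchange relations with a central coefficient appear in \cite{CS}. Flips which move one marked point per triangle are the forward flips of \cite{Qiu,KQ}.

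Section 2 collects what we need from the ordinary theory. Section 3 derives the classical flip for all $N$. Section 4 constructs the quantum theory and proves Theorem \ref{main}, and Section 5 discusses open questions. The pentagon identity is proved in Appendix A, and the properties of the odd operators in Appendix B.

\section{Ordinary \TM\ theory and its quantisation}

\subsection{The Ptolemy groupoid}

Ideal triangulations are taken up to isotopy, and self-folded triangles are allowed. An edge $e$ which separates two distinct triangles can be flipped. We number the vertices of its quadrilateral $1,2,3,4$ counterclockwise, with $e=13$, so that the flip produces the edge $24$. The sides $12$, $34$ will be called sides of the \emph{first kind}, and $23$, $41$ sides of the \emph{second kind}.

The Ptolemy groupoid has one morphism between any two triangulations. It is generated by the flips, subject to three relations \cite{Har,Pen,FST}. Flipping back is the identity. Flips of edges with no common triangle commute. The five flips inside a pentagon made of three distinct triangles compose to the identity.

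\subsection{Quantum shear coordinates}

A triangle with sides $s_1,s_2,s_3$ in counterclockwise order contributes $+1$ to $n_{s_{i+1}s_i}$ and $-1$ to $n_{s_is_{i+1}}$, for $i\in\mathbb Z/3$. The quantum shear coordinates are self-adjoint operators with
\begin{equation}
[\z_e,\z_f]=\frac{n_{ef}}{\pi i},
\end{equation}
and $2\pi b\z_e$ corresponds to the classical coordinate $z_e$. All such commutation relations are understood in Weyl form. The kernel of $(n_{ef})$ is spanned by the sums of the $\z_e$ over the edge ends at each puncture. Setting these sums equal to the real labels of the punctures gives an irreducible representation $\mathcal K_\tau\simeq L^2(\mathbb R^{3g-3+n})$.

For the flip $\tau\to\tau'$ of $e$, let $m_f$ be the number of sides of the second kind which are equal to $f$. The linear part of the flip \cite{CF,FG} is
\begin{equation}\label{lin}
\sL^{-1}\z'_{24}\sL=-\z_e,\qquad \sL^{-1}\z'_f\sL=\z_f+m_f\z_e\quad(f\ne e).
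\end{equation}
This substitution preserves the commutators and the puncture sums. By the Stone--von Neumann theorem it defines a unitary $\sL:\mathcal K_\tau\to\mathcal K_{\tau'}$, uniquely up to a phase. We write $\doteq$ for equality up to a phase.

\section{Classical $N$-extended super \TM\ spaces}

This section records the formulae which are to be quantised. For $N=1,2$ compare \cite{BB,PZ,IPZ}.

\subsection{Invariants}

Consider vectors $\lambda=(x,y|\theta)$ with $x,y$ even and $\theta$ an $N$-tuple of odd elements of a Grassmann algebra. The group $OSp(N|2)$ preserves the antisymmetric form
\[
\langle\lambda,\lambda'\rangle=xy'-yx'+\theta\cdot\theta' .
\]
A point of the super \TM\ space is a conjugacy class of representations $\pi_1(\Sigma)\to OSp(N|2)$ with Fuchsian reduction to $PSL(2,\mathbb R)$, together with an invariant line at each puncture. Every vertex of the lifted triangulation then carries a line. For a polygon with vertices numbered counterclockwise we choose generators $\lambda_i$ of these lines such that $\lambda_{ij}=\langle\lambda_i,\lambda_j\rangle$ has positive body for $i<j$.

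Each $E_i=\lambda_i^\perp/\lambda_i$ is a purely odd Euclidean space of dimension $N$. Both $E_i$ and $E_j$ are identified with $\{\lambda_i,\lambda_j\}^\perp$, which gives an isometry $t_{ji}:E_i\to E_j$ along each edge. The remaining invariants are
\begin{equation}
e^{z_{13}}=\frac{\lambda_{12}\lambda_{34}}{\lambda_{23}\lambda_{14}},\qquad
\xi_{ijk}=\Big(\frac{\lambda_{ij}\lambda_{ik}}{\lambda_{jk}}\Big)^{1/2}\Big[\frac{\lambda_j}{\lambda_{ij}}-\frac{\lambda_k}{\lambda_{ik}}\Big]\in E_i .
\end{equation}
They are unchanged by positive rescalings of the $\lambda_i$. As for $N=1$, the sign of $\xi$ depends on the signs of the generators.

To find the holonomy around a triangle, normalise $\lambda_1=(1,0|0)$, $\lambda_2=(1,1|\xi)$, $\lambda_3=(0,1|0)$, so that $\xi=\xi_{123}$. An element $\theta\in E_1$ is represented in $\{\lambda_1,\lambda_2\}^\perp$ by $(-\theta\cdot\xi,0|\theta)$. Adding $(\theta\cdot\xi)\lambda_2$ makes this vector orthogonal to $\lambda_3$, and we obtain
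\begin{equation}\label{hol}
t_{13}t_{32}t_{21}\theta=\theta+(\theta\cdot\xi)\xi=(1-\xi\xi^{T})\theta .
\end{equation}
The data therefore consist of a shear coordinate for each edge, an odd vector for each triangle, and an orthogonal connection which is flat away from one point in each triangle, with holonomy \eqref{hol} around that point.

\subsection{The flip}

Put $z=z_{13}$, $\xi_1=\xi_{123}$ and $\xi_2=\xi_{134}$. Choose $\lambda_1=(1,0|0)$ and $\lambda_j=(x_j,1|\theta_j)$ for $j>1$. Then
\[
\lambda_{jk}=x_j-x_k+\theta_j\cdot\theta_k,\qquad \lambda_{jk}^{1/2}\xi_{1jk}=\theta_j-\theta_k,\qquad e^z=\lambda_{34}/\lambda_{23}.
\]
In particular $z$ and $\xi_2$ determine the fourth line from the first three, so the data above determine the whole configuration. We also have $\lambda_{24}=\lambda_{23}+\lambda_{34}-(\theta_2-\theta_3)\cdot(\theta_3-\theta_4)$, that is
\[
\Delta:=\frac{\lambda_{13}\lambda_{24}}{\lambda_{23}\lambda_{14}}=1+e^z-e^{z/2}\,\xi_1\cdot\xi_2 .
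\]
Suppose that the four sides are distinct edges. The definition of the shear coordinates, and the identity $\theta_2-\theta_4=(\theta_2-\theta_3)+(\theta_3-\theta_4)$, give $z'_{24}=-z$ and
\begin{equation}\label{cflip}
\begin{aligned}
e^{z'_f}&=e^{z_f}\,(1+e^z-e^{z/2}\xi_1\cdot\xi_2), && f=12,\,34,\\
e^{-z'_f}&=e^{-z_f}\,(1+e^{-z}-e^{-z/2}\xi_1\cdot\xi_2), && f=23,\,41,\\
e^{z'_{12}/2}\,\xi_{124}&=e^{z_{12}/2}\,(\xi_1+e^{z/2}\xi_2).
\end{aligned}
\end{equation}
The odd vector of the triangle $234$ obeys the last formula after the relabelling $(\lambda_1,\dots,\lambda_4)\to(\lambda_3,\lambda_4,-\lambda_1,-\lambda_2)$. The transports along the four sides do not change, and the transport along $24$ is then fixed by \eqref{hol}.

\section{Quantisation of $N$-extended super \TM\ theory}

Throughout we use
\begin{equation}
h=\pi b^2,\quad q=e^{ih},\quad w(j)=i(q^j-q^{-j})=-2\sin hj,\quad \beta(j)=e^{-i\pi j/2}q^{-j^2/2}.
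\end{equation}
The hypotheses of Theorem \ref{main} imply $Nh<\pi$. Hence $w$ is injective on $I_N=\{-\frac N2,-\frac N2+1,\dots,\frac N2\}$.

Let $J$ be self-adjoint with spectral projections $\Pi_j$. We say that an operator $O$ \emph{changes $J$ by $\pm1$} if $\Pi_{j'}O\Pi_j=0$ unless $j'=j\pm1$. Two self-adjoint matrices $J_1,J_2$ with spectra in $I_N$ form an \emph{admissible pair} if $w(J_2)$ changes $J_1$ by $\pm1$ and $w(J_1)$ changes $J_2$ by $\pm1$.

\subsection{Quantisation of the odd variables}

The category $\C$ is unitary and modular \cite{We0}. For $N=2$, $Spin(2)_k$ is the abelian theory whose objects have charges $a\in\frac12\mathbb Z/2k\mathbb Z$ and twists $e^{i\pi a^2/k}$. We denote the braiding by $c$ and the twist by $\vartheta$. Let $\psi$ be the fermion of $Spin(N)_1$, and let $s$ or $s^\pm$ be its spinors. Let $\mathbb S$ or $\mathbb S^\pm$ be the spinors of $Spin(N)_k$, and $\wedge^i$ the exterior powers of its vector representation. Put
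\[
\Lambda_i=\wedge^i\boxtimes\psi^{i},\qquad V=\Lambda_1,\qquad
S=\begin{cases}\mathbb S\boxtimes s,&N\text{ odd},\\ \mathbb S^+\boxtimes s^+\,\oplus\,\mathbb S^-\boxtimes s^-,&N\text{ even}.\end{cases}
\]
We need the following standard facts. They follow from the classical tensor product rules, which are not truncated in these cases for $k\ge3$, and from the formula $\vartheta=q^{\rm Casimir}$ in $Spin(N)_k$.
\begin{enumerate}
\item[(C1)] $V$ has a standard symmetric self-duality $r:\one\to V\ot V$. Thus $(r^\dagger\ot1)(1\ot r)=1$ and $c_{V,V}r=\vartheta_V^{-1}r$.
\item[(C2)] The twist of $S$ is a scalar, and that of $\Lambda_i$ is $(-1)^iq^{i(N-i)}$.
\item[(C3)] $V\ot S\simeq S\oplus S'$. The monodromy $M=c_{S,V}c_{V,S}$ equals $\vartheta_V^{-1}=-q^{1-N}$ on $S$, and $-q$ on the Cartan component $S'$.
\item[(C4)] $S\ot S\simeq\bigoplus_{i=0}^N\Lambda_i$. A simple summand of $S\ot S$ which occurs in $V\ot\Lambda_i$ occurs in $\Lambda_{i-1}$ or $\Lambda_{i+1}$.
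\end{enumerate}
For $N=1$ we have $V=\psi$, $S=s$ and $S'=0$, and these statements hold for every $q$.

The quantum Clifford multiplication is a morphism $\mu:V\ot S\to S$ with
\begin{equation}\label{real}
\mu\mu^\dagger=1,\qquad \mu^\dagger=(1\ot\mu)(r\ot1).
\end{equation}
Its existence is shown in Appendix B. Write $\sigma=c_{S,S}$. The odd variable of a triangle is
\[
\xi=\nu\mu,\qquad \nu^2=q^{(N-1)/2}\,(q^{N/2}-q^{-N/2}).
\]
The odd variables of two neighbouring triangles are the morphisms $V\ot S\ot S\to S\ot S$ given by
\[
\xi_1=\xi\ot1,\qquad \xi_2=\sigma^{-1}\xi_1(1\ot\sigma).
\]
Their scalar product is $\xi_1\cdot\xi_2=\xi_1(1\ot\xi_2)(r\ot1\ot1)\in\End(S\ot S)$.

\begin{proposition}\label{odd}
The operator $\omega=-\xi_1\cdot\xi_2$ is self-adjoint. It equals $w(J)$ for a self-adjoint $J$ with spectrum in $I_N$, and:
\begin{enumerate}
\item[(a)] $J\ot1$ and $1\ot J$ form an admissible pair in $\End(S^{\ot3})$;
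\item[(b)] $\sigma\doteq\beta(J)$;
\item[(c)] $\xi_1$ changes $J$ by $\pm1$.
\end{enumerate}
\end{proposition}

The proof is in Appendix B. By \eqref{real} we have $\xi\cdot\xi=\nu^2=i\pi Nb^2+O(b^4)$, which for $N=1$ is the Clifford relation of \cite{APT}. With $\xi\xi^T=\nu^2\mu^\dagger\mu$, property (C3) reads
\[
M^{-1}=-q^{-1}\big(1+q^{1/2}\xi\xi^T\big).
\]
This deforms \eqref{hol}, apart from an overall sign which is accounted for in Section \ref{spin}.

\subsection{The Hilbert spaces}

Mark one point in each triangle of $\tau$ and label it by $S$. Let $\V_\tau$ be the Reshetikhin--Turaev space of the closed surface with these marked points and the labelled punctures, and put
\[
\mathcal H_\tau=\mathcal K_\tau\ot\V_\tau .
\]
We use the following properties of a unitary modular functor \cite{Tur,BK}. Diffeomorphisms, and motions of the marked points, act by unitary maps which are defined and compose correctly up to phases. By (C2), the framings of the marked points affect only these phases. A parametrised disc containing $m$ of the points gives a $*$-action of $\End(S^{\ot m})$. These actions are natural under diffeomorphisms, are compatible with inclusions of discs, and commute for disjoint discs. We fix the orientation so that $\sigma$ represents the counterclockwise half twist.

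Let $e$ be an edge separating two distinct triangles, and let $\gamma_e$ be the dual arc joining their marked points. A disc around $\gamma_e$ turns $J$ into an operator $J_e$ on $\V_\tau$. Two parametrisations of the disc differ by half twists and changes of framing, so $J_e$ is well defined by Proposition \ref{odd}(b). The half twist along $\gamma_e$ acts as $\beta(J_e)$, up to a phase. If $\gamma_e$ and $\gamma_f$ share exactly one endpoint, then $J_e,J_f$ form an admissible pair.

\subsection{Generators of the Ptolemy groupoid}

Let $e_b$ be Faddeev's quantum dilogarithm, and define
\begin{equation}\label{Phi}
\Phi(z,j)=e_b\Big(\frac z2+ia_j\Big)\,e_b\Big(\frac z2-ia_j\Big),\qquad a_j=\frac1{4b}+\frac{jb}2 .
\end{equation}
For real $z$ and $j\in I_N$ this has modulus one. Appendix A gives the functional relations
\begin{align}
\Phi(z-ib,j)&=\big(1+w(j)e^{\pi bz}+e^{2\pi bz}\big)\,\Phi(z+ib,j),\label{sh2}\\
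\Phi(z-\tfrac{ib}2,j')&=\Big(1+\frac{\beta(j')}{\beta(j)}e^{\pi bz}\Big)\,\Phi(z+\tfrac{ib}2,j),\qquad j'=j\pm1,\label{sh1}\\
\Phi(z,j)\Phi(-z,j)&=\zeta\,e^{i\pi z^2/2}\beta(j),\qquad \zeta=e^{i\pi(b^2/6+b^{-2}/24)}.\label{inv}
\end{align}

A flip has to move two marked points. Let $\sR:\V_\tau\to\V_{\tau'}$ move the point of the triangle $123$, within that triangle, next to the side $12$, and the point of $134$ next to the side $34$. This is a clockwise quarter turn. The flip operator is
\begin{equation}\label{flip}
\T_e=(\sL\ot\sR)\;\Phi(\z_e,J_e):\ \mathcal H_\tau\to\mathcal H_{\tau'} .
\end{equation}
It is unitary. For $N=1$, the functions $\Phi(z,\frac12)$ and $\Phi(z,-\frac12)$ are $e_{\rm NS}(z)$ and $e_{\rm R}(z)$ of \cite{APT}. With $J=\frac i2\kappa_1\kappa_2$ in the notation of that paper, $\Phi(z,J)$ is the non-Gaussian factor of its flip.

Let $\tilde\sR$ be the counterclockwise quarter turn, defined in the same way with the sides $23$ and $41$. Both motions carry $\gamma_e$ to $\gamma_{24}$. The motion $\sR$ preserves the dual arcs through sides of the first kind, and $\tilde\sR$ those through sides of the second kind. Moreover $\tilde\sR^{-1}\sR$ is the clockwise half twist, so that
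\begin{equation}\label{half}
\tilde\sR^{-1}\sR\doteq\beta(J_e)^{-1}.
\end{equation}
Thus $\sR^{-1}J'_{24}\sR=J_e$. For a side $f$ whose other triangle lies outside the quadrilateral,
\begin{equation}\label{Jmove}
\sR^{-1}J'_f\sR=\begin{cases}J_f,& f\text{ of the first kind},\\ \beta(J_e)J_f\beta(J_e)^{-1},& f\text{ of the second kind}.\end{cases}
\end{equation}

To describe the action on the odd variables, put an auxiliary point labelled by $V$ on the side $12$. Then $\xi_1$ absorbs it at the point of $123$ along the dual arc. Its image $\xi_2$ under the clockwise half twist absorbs it at the point of $134$, along a path through the corner $1$. This matches the classical convention $\xi_1,\xi_2\in E_1$. The new variable $\xi_{124}$ satisfies $\sR^{-1}\xi_{124}\sR=\xi_1$.

If the four sides are distinct edges, we obtain $\T_e^{-1}\z'_{24}\T_e=-\z_e$ and
\begin{equation}\label{qflip}
\begin{aligned}
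\T_e^{-1}e^{2\pi b\z'_f}\T_e&=e^{\pi b\z_f}\big(1+e^{2\pi b\z_e}-e^{\pi b\z_e}\xi_1\cdot\xi_2\big)e^{\pi b\z_f},&&f=12,\,34,\\
\T_e^{-1}e^{-2\pi b\z'_f}\T_e&=e^{-\pi b\z_f}\big(1+e^{-2\pi b\z_e}-e^{-\pi b\z_e}\xi_1\cdot\xi_2\big)e^{-\pi b\z_f},&&f=23,\,41,\\
\T_e^{-1}e^{\pi b\z'_{12}}\xi_{124}\T_e&=e^{\pi b\z_{12}/2}\big(\xi_1+e^{\pi b\z_e}\xi_2\big)e^{\pi b\z_{12}/2}.
\end{aligned}
\end{equation}
These are identities between difference operators in $\z_e$. Indeed, by \eqref{lin} each left-hand side involves the conjugate by $\Phi(\z_e,J_e)$ of an exponential of $\mathsf v=\z_f$ or $\mathsf v=-\z_f-\z_e$. In both cases $e^{\pi b\mathsf v}$ shifts $\z_e$ by $-ib$. The first two lines are then \eqref{sh2}. The third is \eqref{sh1}, because $\xi_1$ changes $J$ by $\pm1$ and $\xi_2=\beta(J)^{-1}\xi_1\beta(J)$. The other odd variable is treated by the symmetry of the quadrilateral. Wilson lines which avoid a disc around $\gamma_e$, such as those along the four sides, are unaffected by $\T_e$. This proves Theorem \ref{main}(i).

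\subsection{Quantum Ptolemy groupoid}

The following identity is proved in Appendix A.

\begin{theorem}\label{pent}
Let $N\ge0$ be an integer, $b>0$ and $Nb^2<1$. Let $J_1,J_2$ be an admissible pair and put $J_3=\beta(J_1)J_2\beta(J_1)^{-1}$. If $[\p,\x]=\frac1{\pi i}$, then
\begin{equation}\label{pentagon}
\Phi(\p,J_1)\,\Phi(\x,J_2)=\Phi(\x,J_2)\,\Phi(\x+\p,J_3)\,\Phi(\p,J_1).
\end{equation}
Moreover $\beta(J_3)J_1\beta(J_3)^{-1}=J_2$.
\end{theorem}

We now check the three relations of the groupoid.

\paragraph{Flipping back.} In the reverse flip the two kinds of sides are exchanged. Hence its motion is $\sR'=\tilde\sR^{-1}$, and \eqref{lin} gives $(\sL'\sL)^{-1}\z_f(\sL'\sL)=\z_f+n_{ef}\z_e$. It follows that $\sL'\sL\doteq e^{-i\pi\z_e^2/2}$. By \eqref{half} and \eqref{inv},
\[
\T_{24}\T_e\doteq e^{-i\pi\z_e^2/2}\,\beta(J_e)^{-1}\,\Phi(-\z_e,J_e)\Phi(\z_e,J_e)\doteq1 .
\]

\paragraph{Commutativity.} Suppose that $e$ and $f$ have no common triangle. Then $n_{ef}=0$, and neither edge is a side of the other's quadrilateral. So the two substitutions \eqref{lin} commute, and each fixes the coordinate of the other edge. The operators $J_e,J_f$ and the two motions are supported in disjoint discs. Hence the flips commute up to a phase.

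\paragraph{The pentagon.} Number the vertices $1,\dots,5$ counterclockwise and start from the diagonals $13$ and $14$. Put $\p=\z_{13}$, $\x=\z_{14}$, $J_1=J_{13}$ and $J_2=J_{14}$. Then $[\p,\x]=\frac1{\pi i}$, and $J_1,J_2$ form an admissible pair. Two sequences of flips lead to the diagonals $25$ and $35$:
\[
\text{I}:\ 14\to35,\ \ 13\to25;\qquad\qquad \text{II}:\ 13\to24,\ \ 14\to25,\ \ 24\to35 .
\]
In each product we move all factors $\sL\ot\sR$ to the left, using \eqref{lin} and \eqref{Jmove}.

In I, the edge $13$ is of the first kind for the first flip. The product is therefore
\[
(\sL_{\rm I}\ot\sR_{\rm I})\,\Phi(\p,J_1)\Phi(\x,J_2).
\]
In II, the edge $14$ is of the second kind for the first flip, so it acquires the data $(\x+\p,J_3)$. The new edge $24$ has the data $(-\p,J_1)$ and is of the second kind for the second flip. It therefore acquires $(\x,\beta(J_3)J_1\beta(J_3)^{-1})=(\x,J_2)$. The product is
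\[
(\sL_{\rm II}\ot\sR_{\rm II})\,\Phi(\x,J_2)\Phi(\x+\p,J_3)\Phi(\p,J_1).
\]

By \eqref{lin}, both $\sL_{\rm I}$ and $\sL_{\rm II}$ give $\z_{25}=-\p$ and $\z_{35}=-\x$. Both shift the coordinates of the sides $12,23,34,45,51$ by $0,\p,\x,0,\p+\x$ respectively, the shifts being added when two sides are the same edge. Thus $\sL_{\rm I}\doteq\sL_{\rm II}$.

To compare the motions, place the point of each triangle $ijk$, $i<j<k$, near its middle vertex $j$. Each of the five flips has the form $ik\to jl$ with $i<j<k<l$, and its motion $\sR$ keeps the two points near the vertices $j$ and $k$. Along both sequences the three points therefore stay in three disjoint discs next to the vertices $2,3,4$. Thus $\sR_{\rm I}\doteq\sR_{\rm II}$, and the relation follows from Theorem \ref{pent}.

\medskip
Any two triangulations are now related by a unitary map which is independent of the chosen sequence of flips, up to a phase. A pure mapping class $\varphi$ gives a unitary $\mathcal H_\tau\to\mathcal H_{\varphi(\tau)}$ which intertwines the flips. Composing it with the flips from $\varphi(\tau)$ back to $\tau$ defines a projective unitary representation on $\mathcal H_\tau$. This proves Theorem \ref{main}(ii).

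\subsection{Spin structures}\label{spin}

For a multicurve $C$ which avoids the marked points, let $W_C$ be the Wilson loop operator of $\one\boxtimes\psi$ on $\V_\tau$. The object $\psi$ is invertible and symmetrically self-dual, with $c_{\psi,\psi}=-1$. Hence $W_C$ is unchanged by saddle moves and by the removal of trivial circles, and it depends only on the class of $C$ mod $2$. Resolving crossings gives
\begin{equation}\label{W}
W_CW_{C'}=(-1)^{C\cdot C'}W_{C+C'}.
\end{equation}
The $W_C$ are thus commuting self-adjoint involutions. A small circle around a marked point has $W_C=-1$, and it meets the dual graph $\Gamma_\tau$ three times. So $\hat W_C=(-1)^{C\cdot\Gamma_\tau}W_C$ depends only on the class of $C$ in $H_1(\Sigma,\mathbb Z_2)$.

By \eqref{W}, the joint eigenvalues of the $\hat W_C$ have the form $(-1)^{\mathfrak q(C)}$, with $\mathfrak q$ a quadratic refinement of the intersection form. Such refinements are the spin structures of $\Sigma$ \cite{Jo}, and this defines the decomposition. Every class has a representative which avoids a disc containing the support of a given flip, and outside that disc the two dual graphs agree. Hence the flips intertwine the $\hat W_C$. The decomposition is natural under mapping classes, so the stabiliser of $\mathfrak q$ acts on its summand.

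A puncture is of Ramond type precisely when the $Spin(N)_1$ component of its label is a spinor. Pushing a marked point around a loop $\delta$ is a unitary map which multiplies $W_C$ by $(-1)^{\delta\cdot C}$. All spin structures with the given puncture types therefore occur in $\V_\tau$ with the same multiplicity. Any spin structure has an even number of Ramond punctures. Label these by dual pairs of spinors, and the others by $\one$. Then $\V_\tau\neq0$, since $S$ is self-dual and the number of triangles is even. This completes the proof of Theorem \ref{main}.

\section{Conclusions and outlook}

The quantisation of super \TM\ theory extends from $OSp(1|2)$ to the whole series $OSp(N|2)$, at all levels $k\ge3$. The sixteen pentagon relations of the $N=1$ theory are replaced by the single identity \eqref{pentagon}, and the spin structures appear as eigenvalues of fermion loops.

The phases suggest a conformal field theory partner. We have $\vartheta_S=e^{i\pi(N(N-1)b^2+N)/8}$. On the trivial summand of $S\ot S$ we have $\sigma=\pm\vartheta_S^{-1}$ and $J=\pm\frac N2$. Equation \eqref{inv} therefore becomes
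\[
\Phi(z,J)\Phi(-z,J)=\varepsilon\,e^{i\pi Q_N^2/24}\;e^{i\pi z^2/2}\,\vartheta_S^{-1/3}\sigma,\qquad Q_N=b^{-1}+(2-N)b,\quad\varepsilon^{12}=1 .
\]
In the ordinary theory the corresponding phase is $e^{i\pi(c-1)/72}$, up to a twelfth root of unity, with $c$ the Liouville central charge. Reading our phase in the same way and adding the central charge of $\C$ gives
\[
c_{\C}+1+3Q_N^2=\frac{(k+1)(6k+N^2-4)}{2(k+N-2)} .
\]
This is the central charge of the $SO(N)$-extended superconformal algebra \cite{Kn,Be} at level $k+1$. We offer the agreement as evidence only. We have not computed the class of the central extension, nor compared $\mathcal H_\tau$ with spaces of conformal blocks.

Two further points are left open. For $N\ge2$ we have not proved that the semiclassical limit of the commutators is Goldman's bracket for $OSp(N|2)$. The levels $k=1,2$ violate the condition $Nb^2<1$ and would need a separate treatment.

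\appendix

\section{Special functions}

\subsection{The matrix dilogarithm}

We use the following properties of $e_b$ \cite{FKV}. It is meromorphic in $z$ and analytic in $b$ near the positive axis. Its poles lie at $i\big(\frac{b+b^{-1}}2+mb+m'b^{-1}\big)$ with integers $m,m'\ge0$, and its zeros at the opposite points. For real $b$,
\begin{gather*}
\overline{e_b(z)}\,e_b(\bar z)=1,\qquad e_b(z-\tfrac{ib}2)=(1+e^{2\pi bz})\,e_b(z+\tfrac{ib}2),\\
e_b(z)e_b(-z)=e^{i\pi(b^2+b^{-2})/12}e^{i\pi z^2}.
\end{gather*}
The last two relations continue to complex $b$. Also $e_b(z)\to1$ as ${\rm Re}\,z\to-\infty$, locally uniformly in ${\rm Im}\,z$ and $b$.

For $j\in I_N$ we have $0<a_j<\frac1{2b}$, so $\Phi(\cdot,j)$ is regular and of modulus one on the real line. Since $e^{2\pi b(z/2\pm ia_j)}=\pm iq^{\pm j}e^{\pi bz}$, the shift relation applied to both factors gives \eqref{sh2}. In \eqref{sh1} one factor is the same on both sides. The other contributes $1\mp iq^{\mp j-1/2}e^{\pi bz}$ for $j'=j\pm1$, and
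\begin{equation}\label{ratio}
\beta(j\pm1)/\beta(j)=\mp iq^{\mp j-1/2}.
\end{equation}
Equation \eqref{inv} follows from $2a_j^2=\frac1{8b^2}+\frac j2+\frac{j^2b^2}2$. For spin $0$ one has $\Phi(z,0)=e_{\sqrt2b}(z/\sqrt2)$, and \eqref{pentagon} is Faddeev's identity.

\subsection{Admissible pairs}

Write $\omega_a=w(J_a)$ and $\beta_a=\beta(J_a)$. For all real $j,j'$,
\begin{equation}\label{factor}
w(j')^2-2\cos h\,w(j')w(j)+w(j)^2-4\sin^2h=\big(w(j')-w(j+1)\big)\big(w(j')-w(j-1)\big).
\end{equation}
An admissible pair therefore satisfies the relations of $U'_q(so_3)$,
\begin{equation}\label{serre}
\omega_a^2\omega_{a'}-2\cos h\;\omega_a\omega_{a'}\omega_a+\omega_{a'}\omega_a^2=4\sin^2h\;\omega_{a'},\qquad\{a,a'\}=\{1,2\}.
\end{equation}
Taking matrix elements between eigenspaces of $J_a$ and using \eqref{ratio}, we also find
\begin{equation}\label{conj}
\beta_a\omega_{a'}\beta_a^{-1}=\frac{q^{1/2}\omega_{a'}\omega_a-q^{-1/2}\omega_a\omega_{a'}}{q-q^{-1}},\qquad
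\beta_a^{-1}\omega_{a'}\beta_a=\frac{q^{1/2}\omega_a\omega_{a'}-q^{-1/2}\omega_{a'}\omega_a}{q-q^{-1}}.
\end{equation}
Hence $\beta_a\omega_{a'}\beta_a^{-1}=\beta_{a'}^{-1}\omega_a\beta_{a'}$. With $\beta_3=\beta_1\beta_2\beta_1^{-1}$ this gives
\begin{equation}\label{three}
\omega_3=\beta_2^{-1}\omega_1\beta_2,\qquad \beta_3\omega_1\beta_3^{-1}=\beta_1\beta_2\omega_1\beta_2^{-1}\beta_1^{-1}=\omega_2 .
\end{equation}
The second equation is the last assertion of Theorem \ref{pent}. Note also that $\omega_1$ changes $J_3$ by $\pm1$, because it commutes with $\beta_1$.

\subsection{The pentagon equation for small $b$}

In this subsection we assume $(N+2)b^2<1$. We will characterise one side of the identity by its commutation with a positive operator, in the spirit of \cite{Wo}.

\begin{lemma}\label{dom}
Let $[\mathsf u,\mathsf v]=\frac\epsilon{\pi i}$ with $\epsilon=\pm1$. Let $J$ be a self-adjoint matrix with spectrum in $I_N$, let $O$ be a matrix which changes $J$ by $\pm1$, and put $\mathsf U=\Phi(\mathsf u,J)^\epsilon$. If $\phi$ lies in the domain of the exponential on the left of either equation below, then $\mathsf U\phi$ lies in the domain of each exponential on its right, and
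\begin{align*}
\mathsf U\,e^{2\pi b\mathsf v}\phi&=\big(e^{2\pi b\mathsf v}+w(J)e^{\pi b(2\mathsf v+\mathsf u)}+e^{\pi b(2\mathsf v+2\mathsf u)}\big)\mathsf U\phi,\\
\mathsf U\,Oe^{\pi b\mathsf v}\phi&=\big(Oe^{\pi b\mathsf v}+\beta(J)^\epsilon O\beta(J)^{-\epsilon}e^{\pi b(\mathsf v+\mathsf u)}\big)\mathsf U\phi .
\end{align*}
\end{lemma}

\begin{proof}
Complex conjugation exchanges the two values of $\epsilon$, so let $\epsilon=1$. Represent $\mathsf u$ as multiplication by $t$, and $\mathsf v$ as $\frac i\pi\partial_t$. For $d=1,2$, the domain of $e^{\pi bd\mathsf v}$ is the Hardy space of the strip $0<{\rm Im}\,t<db$, and the operator sends $\phi(t)$ to $\phi(t+idb)$. With $G=e^{i\pi t^2/2}$ we have $\mathsf v+\alpha\mathsf u=G^\alpha\mathsf vG^{-\alpha}$.

The assumption on $b$ gives $b+a_j<\frac12(b+b^{-1})$. So $\Phi(\cdot,j)$ is holomorphic on the closed strip $0\le{\rm Im}\,t\le2b$. There it tends to $1$ on the left, and by \eqref{inv} it is asymptotic to a constant multiple of $G$ on the right. Hence $G^{-\alpha}\Phi$ is bounded on the strip for $0\le\alpha\le1$, and multiplication by it preserves the Hardy spaces. For $0\le m\le d$ it follows that $\Phi\phi$ lies in the domain of $e^{\pi b(d\mathsf v+m\mathsf u)}$, with
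\[
\big(e^{\pi b(d\mathsf v+m\mathsf u)}\Phi\phi\big)(t)=e^{\pi bm(t+idb/2)}\,\Phi(t+idb)\,\phi(t+idb).
\]
The two equations are now \eqref{sh2} at $z=t+ib$ and \eqref{sh1} at $z=t+ib/2$.
\end{proof}

Put $\mathsf y=\x+\p$ and $\mathsf E_{mm'}=e^{\pi b(m\x+m'\mathsf y)}$. Abbreviate $\Phi_1=\Phi(\p,J_1)$, $\Phi_2=\Phi(\x,J_2)$ and $\Phi_3=\Phi(\mathsf y,J_3)$. Define
\[
\mathsf H=\mathsf E_{20}+\omega_1\mathsf E_{11}+\mathsf E_{02},\qquad
\mathsf H'=\mathsf H+\omega_3\mathsf E_{21}+\omega_2\mathsf E_{12}+\mathsf E_{22},
\]
each on the intersection of the domains of its exponentials. Both operators are symmetric.

Let $\phi$ lie in the domain of $e^{2\pi b\x}$. The lemma with $(\mathsf u,\mathsf v)=(\p,\x)$ shows that $\Phi_1\phi$ lies in the domain of $\mathsf H$, and that $\Phi_1e^{2\pi b\x}\phi=\mathsf H\Phi_1\phi$.

Next we apply the lemma to the terms of $\mathsf H$, with $\mathsf u=\mathsf y$, $J=J_3$ and $\epsilon=1$. The term $\mathsf E_{02}$ commutes with $\Phi_3$. The term $\mathsf E_{20}$ produces the extra terms $\omega_3\mathsf E_{21}+\mathsf E_{22}$. The term $\omega_1\mathsf E_{11}$ produces $\beta_3\omega_1\beta_3^{-1}\mathsf E_{12}$.

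We do the same with $\mathsf u=\x$, $J=J_2$ and $\epsilon=-1$. Now $\mathsf E_{20}$ commutes with $\Phi_2^{-1}$, the term $\mathsf E_{02}$ produces $\omega_2\mathsf E_{12}+\mathsf E_{22}$, and $\omega_1\mathsf E_{11}$ produces $\beta_2^{-1}\omega_1\beta_2\mathsf E_{21}$. By \eqref{three} the two results agree:
\[
\Phi_3\Phi_1e^{2\pi b\x}\phi=\mathsf H'\,\Phi_3\Phi_1\phi,\qquad
\Phi_2^{-1}\Phi_1e^{2\pi b\x}\phi=\mathsf H'\,\Phi_2^{-1}\Phi_1\phi .
\]

Let $\mathsf K=\Phi_1^{-1}\Phi_2\Phi_3\Phi_1$. For $\phi,\chi$ in the domain of $e^{2\pi b\x}$, the symmetry of $\mathsf H'$ gives
\[
\langle\mathsf Ke^{2\pi b\x}\phi,\chi\rangle=\langle\mathsf H'\Phi_3\Phi_1\phi,\Phi_2^{-1}\Phi_1\chi\rangle
=\langle\Phi_3\Phi_1\phi,\mathsf H'\Phi_2^{-1}\Phi_1\chi\rangle=\langle\mathsf K\phi,e^{2\pi b\x}\chi\rangle .
\]
Since $e^{2\pi b\x}$ is self-adjoint, $\mathsf K$ commutes with it, and hence with all $e^{i\pi t\x}$, $t\in\mathbb R$. Conjugation by these operators shifts $\p$, so for every real $t$
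\[
\mathsf K=\Phi(\p+t,J_1)^{-1}\,\Phi_2\,\Phi(\mathsf y+t,J_3)\,\Phi(\p+t,J_1).
\]
As $t\to-\infty$ the three shifted factors converge strongly to $1$. Therefore $\mathsf K=\Phi_2$, which is \eqref{pentagon}.

\subsection{Continuation in $b$}

We now assume only $Nh<\pi$, and decompose an admissible pair into the known spin $\ell$ representations \cite{GK,HKP}. Write $\omega_2=F+F^\dagger$, where $F$ raises $J_1$ by one. The part of \eqref{serre} with $a=2$ which commutes with $J_1$ is equivalent to
\[
\cos\big(h(J_1-1)\big)FF^\dagger-\cos\big(h(J_1+1)\big)F^\dagger F=2\sin h\,\sin(hJ_1).
\]
The matrix $D=\cos(hJ_1)$ is positive. With $E=D^{1/2}FD^{1/2}/\sin h$ and $[m]=\sin(hm)/\sin h$, the equation becomes $[E,E^\dagger]=[2J_1]$. (If $N=0$ the pair is zero and no decomposition is needed.)

A unit vector $v$ with $Ev=0$ and $J_1v=\ell v$ satisfies
\[
\|(E^\dagger)^mv\|^2=\prod_{i=1}^m[i]\,[2\ell-i+1].
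\]
Since $|2\ell|h<\pi$, this forces $\ell\ge0$, and $v$ generates an invariant subspace of dimension $2\ell+1$. The pair is therefore an orthogonal sum of copies of
\begin{equation}\label{model}
\begin{gathered}
J_1|j\rangle=j|j\rangle,\qquad E|j\rangle=\sqrt{[\ell-j][\ell+j+1]}\;|j+1\rangle,\qquad j\in I_{2\ell},\\
\omega_2=\sin h\;D^{-1/2}(E+E^\dagger)D^{-1/2},
\end{gathered}
\end{equation}
with $2\ell\le N$.

Fix $\ell$ and let $h$ vary in the interval $0<2\ell h<\pi$ (all $h>0$ if $\ell=0$). The matrices \eqref{model} are analytic in $h$. They satisfy \eqref{serre} for $a=1$ by \eqref{factor}. For $a=2$, the part which commutes with $J_1$ holds by construction, and the other parts hold because $w(j)-2\cos h\,w(j+1)+w(j+2)=0$.

As $h\to0$, the matrices $\omega_2/2h$ and $-\omega_1/2h$ tend to the usual spin matrices $J_x$ and $J_z$. For small $h$, the eigenvalues of $\omega_2$ are therefore simple and of the form $w(\alpha_j)$ with $\alpha_j$ close to $j\in I_{2\ell}$. Moreover $\omega_1$ has non-zero matrix elements between consecutive eigenvectors. By \eqref{serre} and \eqref{factor}, $\alpha_{j+1}=\alpha_j+1$. Conjugation by $(-1)^{\ell-J_1}$ reverses the sign of $\omega_2$, so its spectrum is symmetric and $\alpha_j=j$. The same two equations then show that the pair is admissible for small $h$, with $N=2\ell$.

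By analyticity, $\omega_2$ has characteristic polynomial $\prod_j(X-w(j))$ on the whole interval. The roots are distinct there, so the spectral projections of $J_2$ and $J_3$ are analytic in $b$. By the asymptotics of $e_b$ and \eqref{inv}, each $\Phi(t,j)$ is holomorphic in $b$ and bounded in $t\in\mathbb R$, locally uniformly near that interval. Both sides of \eqref{pentagon} are thus analytic families of bounded operators. They agree for small $b$ by the previous subsection, and hence on the whole interval. This proves Theorem \ref{pent}.

\section{The odd variables}

We prove Proposition \ref{odd}. Put $\kappa=w(N/2)$ and $\eta=iq^{(N-1)/2}$, so that $\eta^2=\vartheta_V$ and $\nu^2=-\kappa\eta$.

\paragraph{Left and right multiplication.} The map $\mu\mapsto\bar\mu=(r^\dagger\ot1)(1\ot\mu^\dagger)$ is an antilinear involution of $\Hom(V\ot S,S)$ which preserves ${\rm tr}\,\mu\mu^\dagger$. The second condition in \eqref{real} says that $\bar\mu=\mu$. For odd $N$ the space is one-dimensional, and we normalise a fixed vector. For even $N$, let $S^\pm$ be the two summands of $S$. Take a coisometry $\mu_+:V\ot S^+\to S^-$ and put $\mu=\mu_++\bar\mu_+$. This is a coisometry because $S^+$ and $S^-$ have equal dimensions.

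With $\alpha=q^{-N}-1$, property (C3) now reads
\begin{equation}\label{mono}
M=-q\,(1+\alpha\,\mu^\dagger\mu).
\end{equation}
Define the right multiplication $\rho:S\ot V\to S$ by
\[
\rho=\eta\,\mu\,c_{S,V}=\eta^{-1}\mu\,c_{V,S}^{-1}.
\]
Naturality of the braiding and (C1) give
\[
\rho^\dagger=\eta\,c_{V,S}(1\ot\mu)(r\ot1)=\eta^{-1}(\mu\ot1)(1\ot c_{V,S})(r\ot1)=(\rho\ot1)(1\ot r).
\]
They also give $\xi_2=\nu(1\ot\mu)(c_{S,V}^{-1}\ot1)$ and $(\mu\ot1)(1\ot c_{S,V}^{-1})(r\ot1)=\eta^{-1}\rho^\dagger$. Hence
\begin{equation}\label{om}
\omega=\kappa\,(1\ot\mu)(\rho^\dagger\ot1)=\kappa\,(\rho\ot\mu)(1\ot r\ot1)=\kappa\,(\rho\ot1)(1\ot\mu^\dagger),
\end{equation}
which shows that $\omega$ is self-adjoint. Furthermore
\begin{align*}
\sigma\omega&=\kappa\vartheta_V^{-1}(\mu\ot\rho)(1\ot\sigma\ot1)(c_{S,V}\ot c_{V,S})(1\ot r\ot1),\\
\omega\sigma&=\kappa\vartheta_V^{-1}(\mu\ot\rho)(c_{V,S}^{-1}\ot c_{S,V}^{-1})(1\ot r\ot1)\,\sigma .
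\end{align*}
In both tangles the cup lies below the first $S$ strand and above the second. They are isotopic, so $\sigma\omega=\omega\sigma$.

\paragraph{The spectrum.} Consider the isometries $A=\rho^\dagger\ot1$ and $B=1\ot\mu^\dagger$ from $S\ot S$ to $S\ot V\ot S$. They satisfy $A^\dagger B=B^\dagger A=\omega/\kappa$. By \eqref{mono}, conjugation with $c_{V,S}\ot1$ turns the monodromy of $V$ with $S\ot S$ into $q^2Z$, where
\[
Z=(1+\alpha AA^\dagger)(1+\alpha BB^\dagger).
\]
Let $X$ be a simple summand of $\Lambda_i$, and put $j=\frac N2-i$. On $\Hom(X,V\ot S\ot S)$ the monodromy has eigenvalues $\vartheta_X/\vartheta_V\vartheta_Y$, with $Y$ a simple summand of $S\ot S$ which occurs in $V\ot X$. By (C2) and (C4), the eigenvalues of $Z$ are therefore among the two numbers $q^{-N\pm2j}$.

Let $x:X\to S\ot S$ be non-zero with $\omega x=\kappa t\,x$. Then $Z$ acts on the spanning set $Ax,Bx$ by the matrix
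\[
\begin{pmatrix}1+\alpha&\alpha t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\alpha t&1+\alpha\end{pmatrix},
\]
which has determinant $q^{-2N}$ and trace $2q^{-N}+\alpha^2t^2$. The span is non-zero, so one eigenvalue of this matrix is $q^{-N\pm2j}$. The other is then $q^{-N\mp2j}$. Comparing traces gives $\kappa^2t^2=w(j)^2$. Thus $\omega=w(J)$, with $|J|=|\frac N2-i|$ on $\Lambda_i$.

The extreme values of $J$ occur on $\Lambda_0\oplus\Lambda_N$. We claim that they have opposite signs there, and that one spectral projection of $J$ equals $x_0x_0^\dagger$ for a non-degenerate $x_0:\one\to S\ot S$.

For even $N$, the space $\Hom(\one,S\ot S)$ is spanned by the dualities of $S^+$ and $S^-$, and $\omega$ exchanges these two lines. Its eigenvalues are therefore opposite, and each eigenvector involves both dualities. For odd $N$, $\omega$ is a $\boxtimes$-product of two morphisms. The factor in $\End(s\ot s)$ is traceless, because closing one $s$ strand produces a morphism $\psi\to\one$. So this factor has opposite eigenvalues on $\one$ and $\psi$. The claim follows in both cases. In particular each of $\Pi_{\pm N/2}$ projects onto an invertible object.

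\paragraph{The skein relation.} From \eqref{mono} and $\eta\alpha=-q^{-1/2}\kappa$ we obtain
\[
\kappa\,\mu^\dagger\rho=q^{-1/2}c_{S,V}+q^{1/2}c_{V,S}^{-1}.
\]
On $S^{\ot3}$ write $\omega_1=\omega\ot1$ and $\omega_2=1\ot\omega$, and similarly for $\sigma$ and $J$. By \eqref{om} and naturality,
\[
\omega_1\omega_2=\kappa^2(\rho\ot1\ot1)(1\ot\mu^\dagger\rho\ot1)(1\ot1\ot\mu^\dagger)
=q^{-1/2}\sigma_2^{-1}\omega_1\sigma_2+q^{1/2}\sigma_2\omega_1\sigma_2^{-1}.
\]
Naturality also gives $\sigma_2^{\mp1}\omega_1\sigma_2^{\pm1}=\sigma_1^{\pm1}\omega_2\sigma_1^{\mp1}$. Let $\mathcal A_a$ denote conjugation by $\sigma_a$. Taking adjoints, we find for $\{a,a'\}=\{1,2\}$
\begin{equation}\label{skein}
\omega_a\omega_{a'}=(q^{-1/2}\mathcal A_a+q^{1/2}\mathcal A_a^{-1})\,\omega_{a'},\qquad
\omega_{a'}\omega_a=(q^{1/2}\mathcal A_a+q^{-1/2}\mathcal A_a^{-1})\,\omega_{a'} .
\end{equation}

\paragraph{Proof of (a).} The map $\mathcal A_a$ commutes with left and right multiplication by $\omega_a$. So \eqref{skein} can be iterated, and it yields \eqref{serre}.

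Suppose that $\omega_2$ has a non-zero matrix element between the eigenvalues $j$ and $j'$ of $J_1$. By \eqref{factor}, $w(j')=w(j\pm1)$ for one choice of sign. Then either $j'=j\pm1$, or $h\,|j+j'\pm1|=\pi$. Since $Nh<\pi$, the second case requires $j=j'=\pm\frac N2$. In that case $\Pi_j$ projects onto an invertible object $X$, and by \eqref{om} the matrix element contains a morphism $X\to X\ot V$. This vanishes, because $\one$ does not occur in $V$. The same argument applies with $1$ and $2$ exchanged.

\paragraph{Proof of (b).} Solving \eqref{skein} for $\mathcal A_a\omega_{a'}$ and comparing with \eqref{conj} gives $\sigma_a\omega_{a'}\sigma_a^{-1}=\beta_a\omega_{a'}\beta_a^{-1}$. Put $u=\beta(J)^{-1}\sigma$. Then $u\ot1$ commutes with $1\ot\omega$, and hence with $1\ot x_0x_0^\dagger$. It follows that
\[
(u\ot1)(1\ot x_0)=(u'\ot1\ot1)(1\ot x_0),\qquad u'=(1\ot x_0^\dagger)(u\ot1)(1\ot x_0)\in\End(S).
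\]
As $x_0$ is non-degenerate, $u=u'\ot1$. In the same way $1\ot u$ commutes with $\omega\ot1$, so $u=1\ot u''$. Hence the unitary $u$ is a scalar.

\paragraph{Proof of (c).} Let $j'\ne j\pm1$ and put $O=\Pi_{j'}(\mu\ot1)(1\ot\Pi_j)$. By (a) and \eqref{om}, $(1\ot O)(\rho^\dagger\ot1\ot1)=0$. Multiply on the right by $\rho\ot1\ot1$ and take the partial trace over the first factor $S$. The partial trace of $\rho^\dagger\rho$ is invertible in $\End(V)$, since $\rho$ is non-zero on each simple summand of $V$. Hence $O=0$, and the proposition is proved.

\end{document}
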